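\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\bigl[\!\bigl[#1\bigr]\!\bigr]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[Asymmetric exclusion with open boundaries]{The incompressible limit
of asymmetric simple exclusion with open boundaries: a proof by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benois, Esposito, Marra and Mourragui showed that, for asymmetric simple
exclusion between two reservoirs in $d\ge3$, a perturbation of order $\ve$
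of the density $1/2$ follows the viscous Burgers equation, in the sense of
relative entropy. We give a short, self-contained proof. The entropy is
taken with respect to a plain product measure, and the non-gradient method
is replaced by a uniqueness theorem for the linear problem solved by the
limiting correlations.
\end{abstract}
\maketitle

\section{Introduction}

A lattice gas placed between two reservoirs and pushed by an external field
carries a current, and its stationary state is in general unknown. In
dimension $d\ge3$ the field has two effects on a small density perturbation:
it transports it nonlinearly, and it enhances its diffusion by a finite
amount. The second effect comes from microscopic correlations and is the
hard one to establish.

This paper deals with the asymmetric simple exclusion process in a cylinder
of size $\ve^{-1}$, with initial and boundary densities $1/2+O(\ve)$.
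Benois, Esposito, Marra and Mourragui \cite{BEMM} proved that its law at time
$\ve^{-2}t$ has entropy $o(\ve^{2-d})$ with respect to the product measure of
density $1/2+\ve m(t,\cdot)$, where
\[
\partial_t m=\delta\cdot\nabla m^2+\sum_{i,j}D_{ij}\,\partial^2_{ij}m
\]
with Dirichlet boundary conditions. Here $\delta$ is the drift and $D$ is
the Green--Kubo matrix. We prove the same theorem by a simpler route.

The proof in \cite{BEMM} follows the treatment of the periodic case by
Esposito, Marra and Yau \cite{EMY}. It applies Yau's relative entropy method
\cite{Y} to a measure modified by block averages, by a local corrector and by
a boundary layer. It imports two substantial results: the replacement lemma of
\cite{EMY} on mesoscopic blocks, which must also be adapted to the boundary,
and the fluctuation--dissipation theorem \cite{EMY,LY}. Later, Jara and
Menezes \cite{JM} found an efficient way of bounding entropies with respect to
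product measures, and Jara, Landim and Tsunoda \cite{JLT} used it to derive
the Burgers equation under weak asymmetry. That method gives $O(\ve^{2-d})$,
which just fails to detect a perturbation of size $\ve$. It is suggested in
\cite[Section 2]{JLT} that correctors are needed to go further.

We keep the product measure. The bound $O(\ve^{2-d})$ is used only for
compactness: along a subsequence, the averaged correlations of order $\ve^2$
converge. The limit is translation invariant, stationary and of finite
energy, and we show that these properties determine it from $d$ numbers, the
components of the density gradient. This identifies the current in the
entropy production. The same limit gives a lower bound on the entropy
dissipation, which cancels the production up to a Gronwall term. No auxiliary
measure, boundary layer, canonical ensemble, spectral gap or logarithmic
Sobolev inequality appears. No result of the papers above is assumed: beyond
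textbook probability and Hilbert space theory we use only the classical
regularity of $m$.

Several ideas are borrowed. The cancellation of the entropy flux by the
reservoirs was observed in \cite{BEMM}. Lemma \ref{lem:Q} is a variant of the
main lemma of \cite{JM}, in which the flow comes from a random path \cite{LP}
and the energy of its tail is retained. The expansion by degrees and the graded
sector bound \eqref{eq:sector} come from \cite{LY,SVY}, and our use of that
bound is close to \cite{HTV}. Lemma \ref{lem:closed} is a form of Varadhan's
theorem on closed forms \cite{V}, which is elementary in each fixed degree;
compare \cite{Sa}. Passing to a cell problem and using lower semicontinuity of
the dissipation are familiar from two-scale convergence \cite{A} and from
gradient flows \cite{SS}.

Section 2 contains the statements. Section 3 proves them, except for an
estimate on quadratic terms, proved in Section 4, and the solution of the cell
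problem, given in Section 5. Section 6 collects a few comments.

\section{Notations and results}

Let $d\ge3$ and let $N=\ve^{-1}$ be a large integer. Put
$\Lambda_\ve=\{-N,\dots,N\}^d$, the coordinates $x_2,\dots,x_d$ being periodic,
and $\Gamma_\ve=\{x\in\Lambda_\ve:x_1=\pm N\}$. The macroscopic cylinder is
$\Lambda=[-1,1]\times(\R/2\Z)^{d-1}$, with boundary $\Gamma$. A \emph{bond} is a
pair $\beta=(x,y)$ of sites with $y=x+e_i$. In sums over bonds, $x$, $y$ and $i$
always have this meaning.

Particles jump in the directions $\pm e_i$ with rates $p_{\pm e_i}\ge0$, where
$p_{e_i}+p_{-e_i}=2$. We write $\delta_i=p_{e_i}-p_{-e_i}$ and assume
$\delta_1>0$. For $\eta\in\{0,1\}^{\Lambda_\ve}$ set
\[
\xi_x=2\eta(x)-1,\qquad \kappa_i=\delta_i/4,\qquad
c_\beta=1+\kappa_i(\xi_x-\xi_y)\in[0,2].
\]
Fix a smooth function $b$ on $\Gamma$. The generator is
\[
\cl_\ve F=\sum_\beta c_\beta\,(F^\beta-F)+\sum_{x\in\Gamma_\ve}c_x\,(F^x-F),
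\]
where $F^\beta$ is $F$ evaluated after exchanging the two occupation numbers of
$\beta$, $F^x$ is $F$ evaluated after flipping $\eta(x)$, and
\[
c_x=\begin{cases}
\delta_1\bigl(\frac12+\ve b(\ve x)\bigr)(1-\eta(x))&\text{if }x_1=-N,\\[2pt]
\delta_1\bigl(\frac12-\ve b(\ve x)\bigr)\eta(x)&\text{if }x_1=N.
\end{cases}
\]
We write $\cl$ for the bulk generator on $\Z^d$ and $\tau_x$ for the shifts.

Let $\nu_\rho$ be the product measure with density $\rho(\ve x)$ at $x$, and
$\nu=\nu_{1/2}$. Fix a smooth $m_0$ on $\Lambda$ with $m_0|_\Gamma=b$. We denote
by $\mu_t$ the law at time $t$ of the process generated by $N^2\cl_\ve$ and
started from $\nu_{1/2+\ve m_0}$. Let $m$ be the classical solution of
\begin{equation}\label{eq:pde}
\partial_t m=\delta\cdot\nabla m^2+D:\nabla^2m,\qquad
m(0,\cdot)=m_0,\qquad m(t,\cdot)|_\Gamma=b,
\end{equation}
where $D:Y=\sum_{i,j}D_{ij}Y_{ij}$. The positive definite matrix $D$ is
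constructed in Theorem \ref{thm:cell}. We check at the end of Section 5 that it
is the matrix of \cite{EMY,BEMM}. By standard parabolic theory
\cite[Chapters IV, V]{LSU}, for every $T$ the function $m$ is continuous on
$[0,T]\times\Lambda$, and smooth on $(0,T]\times\Lambda$ with $\nabla m$ bounded.

Write $H(\mu|\mu')=\int\log(d\mu/d\mu')\,d\mu$. The main theorem of \cite{BEMM}
and its corollary are the following.

\begin{thm}\label{thm:main}
For every $t>0$,
\[
\lim_{\ve\to0}\ve^{d-2}H\bigl(\mu_t\,\big|\,\nu_{1/2+\ve m(t,\cdot)}\bigr)=0.
\]
\end{thm}

\begin{thm}\label{thm:lln}
For every $t>0$ and every continuous $J$ on $\Lambda$,
\[
\lim_{\ve\to0}\int\Bigl|\ve^{d-1}\sum_xJ(\ve x)\bigl(\eta(x)-\tfrac12\bigr)
-\int_\Lambda J(u)m(t,u)\,du\Bigr|\,d\mu_t=0.
\]
\end{thm}

\section{Bounds on the entropy}

We compare $\mu_t$ with the product measure attached to an arbitrary smooth
solution. Let $v$ be smooth on $[0,T]\times\Lambda$ and satisfy the equation
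obeyed by $2m$, that is,
\begin{equation}\label{eq:v}
\partial_tv=4v\,\kappa\cdot\nabla v+D:\nabla^2v,\qquad v|_\Gamma=2b .
\end{equation}
Omitting the time from the notation, we put
\[
a_x=\ve v(t,\ve x),\qquad \zeta_x=\xi_x-a_x,\qquad
\psi=\prod_x(1+a_x\xi_x),\qquad H=H(\mu_t|\psi\nu).
\]
Thus $\psi\nu=\nu_{1/2+\ve v/2}$. Expectation under $\mu_t$ is denoted by $E_t$ or
$E$. Constants may depend on $d$, $\delta$, $v$ and $T$, but not on $N$ or on
$t\le T$. We often use the entropy inequality
$\int X\,d\mu\le H(\mu|\mu')+\log\int e^X d\mu'$.

\begin{prop}\label{prop}
Let $\bar s(t)=\limsup_N N^{2-d}H(t)$. Then $\bar s(t)\le e^{C_*t}\,\bar s(0)$ for
$t\le T$, where $C_*$ depends only on $d$ and on a bound for
$\|\nabla v\|_\infty$.
\end{prop}

\noindent{\bf Remark.} The proposition implies both theorems. Let $\nu',\nu''$ be
product measures under which $\xi_x$ has means $a_x',a_x''\in[-\frac12,\frac12]$.
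The entropy inequality with $X=\log(d\nu''/d\nu')$ gives
\[
H(\mu|\nu')\le2H(\mu|\nu'')+\log\int\frac{d\nu''}{d\nu'}\,d\nu''
\le 2H(\mu|\nu'')+2\sum_x(a'_x-a''_x)^2 .
\]
Take $v(t,\cdot)=2m(t+\sigma,\cdot)$ with $0<\sigma\le1$, and use this bound at
times $0$ and $t$. The upper limit in Theorem \ref{thm:main} is then at most
$C\sup_{s\le t}\|m(s+\sigma,\cdot)-m(s,\cdot)\|_\infty^2$, with $C$ independent of
$\sigma$. Letting $\sigma\to0$ proves Theorem \ref{thm:main}. Next, let
$X=\sum_xJ(\ve x)(\xi_x-2\ve m(t,\ve x))$ and let $H_N$ be the entropy in that
theorem. Hoeffding's lemma and the entropy inequality give
$\alpha E|X|\le H_N+\log2+C\alpha^2N^d$ for all $\alpha>0$. Hence
$E|X|=o(N^{d-1})$, which is Theorem \ref{thm:lln}.

\medskip
We begin with the entropy balance. Let $f=d\mu_t/d\nu$, which is positive, and
$h=f/\psi$. With $\phi(r,r')=r\log(r/r')-r+r'\ge(\sqrt r-\sqrt{r'})^2$, the
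dissipation is
\[
I=\sum_\beta I_\beta+\sum_{x\in\Gamma_\ve}I_x,\qquad
I_\beta=\int c_\beta\,\phi(f,f^\beta)\,d\nu,\qquad
I_x=\int c_x\,\phi(h,h^x)\,\psi\,d\nu .
\]
Set $\lambda_x=\operatorname{artanh}a_x$ and
$G_{x,i}=N^2(\lambda_{x+e_i}-\lambda_x)$, with $G_{x,i}=0$ if
$x+e_i\notin\Lambda_\ve$. Then $|G_{x,i}|\le\|\nabla v\|_\infty+O(\ve)$. Moreover
$G_{x,i}=\partial_iv(t,\ve x)+O(\ve)$, except possibly at the $O(N^{d-1})$ sites
having a coordinate equal to $\pm N$, which we call \emph{exceptional}.

\begin{lem}\label{lem:balance}
There are numbers $R_x(t)$ with $\sum_xR_x^2=O(N^{d-3})$ such that
\begin{equation}\label{eq:balance}
\frac{dH}{dt}+N^2I=E\Bigl[\sum_\beta G_{x,i}\bigl(\xi_y-\xi_x+2\kappa_i\zeta_x\zeta_y\bigr)
+\sum_x\bigl(R_x-\ve D:\nabla^2v(t,\ve x)\bigr)\zeta_x\Bigr]+O(N^{d-4}).
\end{equation}
Moreover $(E\zeta_x)^2\le CI_x$ for $x\in\Gamma_\ve$.
\end{lem}

\begin{proof}
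We have $dH/dt=N^2E[\cl_\ve\log h]-\sum_x\dot\lambda_xE\zeta_x$. Write
$\log h=\log f-\log\psi$, and use $r\log(r'/r)=-\phi(r,r')+r'-r$ and the invariance
of $\nu$ under exchanges. The bond $\beta$ then contributes to $E[\cl_\ve\log h]$
the amount
\[
-I_\beta+2\kappa_iE[\xi_y-\xi_x]
+(\lambda_y-\lambda_x)\,E\bigl[\xi_y-\xi_x+2\kappa_i(\xi_x\xi_y-1)\bigr].
\]
A site $x\in\Gamma_\ve$ contributes $-I_x+r'-r$, where $r=\int c_xh\psi\,d\nu$ and
$r'=\int c_xh^x\psi\,d\nu$. Let $q=E\eta(x)$ and
$\rho=\frac12+\ve b(\ve x)=\frac12(1+a_x)$. If $x_1=-N$, then
$r=\delta_1\rho(1-q)$ and $r'=\delta_1(1-\rho)q$, so $r'-r=2\kappa_1E\zeta_x$. If
$x_1=N$, the two values are interchanged. Since $\phi$ is convex and homogeneous,
$I_x\ge\phi(r,r')\ge(r-r')^2/(4\delta_1)$, which is the last assertion.

By telescoping, the terms $r'-r$ add up to $-\sum_\beta2\kappa_iE[\zeta_y-\zeta_x]$.
Together with the terms $2\kappa_iE[\xi_y-\xi_x]$ they leave
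$\sum_\beta2\kappa_i(a_y-a_x)$. Now
\[
a_y-a_x=(1-a_xa_y)\tanh(\lambda_y-\lambda_x)
=(1-a_xa_y)(\lambda_y-\lambda_x)+O(\ve^6),
\]
and therefore
\[
\frac{dH}{dt}+N^2I=E\Bigl[\sum_\beta G_{x,i}\bigl(\xi_y-\xi_x
+2\kappa_i(\xi_x\xi_y-a_xa_y)\bigr)-\sum_x\dot\lambda_x\zeta_x\Bigr]+O(N^{d-4}).
\]
Insert $\xi_x\xi_y-a_xa_y=\zeta_x\zeta_y+a_y\zeta_x+a_x\zeta_y$. The resulting
coefficient of $\zeta_x$ is $O(\ve)$ at exceptional sites, and
$\ve(4v\kappa\cdot\nabla v-\partial_tv)+O(\ve^2)$ elsewhere. We conclude by
\eqref{eq:v}.
\end{proof}

The next lemma says what $I$ and $H$ control. Call $g$ \emph{odd for $\beta$} if
$g^\beta=-g$.

\begin{lem}\label{lem:control}
If $g$ is odd for $\beta$, then
\begin{equation}\label{eq:dual}
2Eg\le I_\beta+E\bigl[(2-c_\beta)(e^{-g}-1+g)\bigr].
\end{equation}
In particular $2Eg\le I_\beta+2Eg^2$ if $|g|\le1$, and always
$|Eg|\le\|g\|_\infty\sqrt{2I_\beta}$.

If $g$ is a local function and $X=\sum_xr_x\tau_xg$ with real coefficients $r_x$,
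then
\begin{equation}\label{eq:lin}
\Bigl|EX-\int X\psi\,d\nu\Bigr|\le C_g\Bigl(H\sum_xr_x^2\Bigr)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Integrate $\phi(f,f^\beta)\ge fg-f^\beta(e^g-1)$ against $c_\beta\,d\nu$, and
exchange the two sites in the last term. As $c_\beta^\beta=2-c_\beta$, this gives
\eqref{eq:dual}. For $|g|\le1$ we have $e^{-g}-1+g\le g^2$. Applying the resulting
bound to $(Eg/2)g$, with $\|g\|_\infty=1$, gives $(Eg)^2\le2I_\beta$.

By the Azuma--Hoeffding bound for functions of independent variables,
$\alpha(X-\int X\psi\,d\nu)$ has exponential moment at most
$\exp(C_g\alpha^2\sum r_x^2)$ under $\psi\nu$. Apply the entropy inequality and
optimize over $\alpha\in\R$.
\end{proof}

To estimate the products $\zeta_x\zeta_{x+e_i}$ we move the second site away along
a random path. Let $Z_{-1}=e_i$, and let $Z_k$, $k\ge0$, be independent and uniform
on $\{2^k,\dots,2^{k+1}-1\}^d$. Their expectation is denoted by $\bE$. Join $Z_k$ to
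$Z_{k+1}$ by raising the first coordinate to its new value, then the second, and so
on. Let $\theta_k(\beta)$ be the probability that the path uses $\beta$ after $Z_k$.
The piece from $Z_l$ to $Z_{l+1}$ has at most $d2^{l+2}$ bonds. It uses a given bond
with probability at most $2^{-l(d-1)}$, since this prescribes $d-1$ independent
coordinates. The squares of these probabilities thus sum to at most
$4d\,2^{-l(d-2)}$. As $d\ge3$, the triangle inequality gives
\begin{equation}\label{eq:path}
\sum_\beta\theta_k(\beta)^2\le C2^{-k},\qquad k\ge-1 .
\end{equation}
Identify each site beyond $x_1=N$ with its mirror image in that hyperplane, and put
\[
Q^i_k=\sum_{x\in\Lambda_\ve}G_{x,i}\,\zeta_x\,\bE\zeta_{x+Z_k}.
\]
The quadratic term in \eqref{eq:balance} is $\sum_i2\kappa_iQ^i_{-1}$. The following
lemma is proved in Section 4.

\begin{lem}\label{lem:Q}
Let $k\ge-1$ and $0<\gamma\le1$. For $N$ large enough and all $t\le T$,
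\[
|EQ^i_k|\le\gamma N^2I+C_0H+C(\gamma+\gamma^{-1}2^{-k})N^{d-2},
\]
where $C_0=16\|\nabla v\|_\infty+9$ and $C$ does not depend on $k$ or $\gamma$.
\end{lem}

The last ingredient is the cell problem. For a finite set $A\subset\Z^d$ let
$\xi_A=\prod_{x\in A}\xi_x$, and let $\cC$ be the span of the differences
$\xi_A-\xi_{A'}$ with $|A|=|A'|$. Two such sets are linked by exchanges across
bonds, so each element of $\cC$ is a finite sum of odd local functions. Also
$\cl F\in\cC$ for local $F$, see \eqref{eq:L} below. For a linear functional
$g\mapsto U[g]$ on $\cC$ define
\[
\partial U(j,B)=U\bigl[\xi_B(\xi_{e_j}-\xi_0)\bigr],\qquad
\|U\|^2=\sum_{j,B}\partial U(j,B)^2,
\]
where $1\le j\le d$ and $B$ runs over the finite sets disjoint from $\{0,e_j\}$. The
scalar product of arrays indexed by $(j,B)$ is $\langle\cdot,\cdot\rangle$. We say
that $U$ \emph{solves the cell problem} if it is translation invariant,
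$\|U\|<\infty$, and $U[\cl F]=0$ for all local $F$. Its \emph{slope} is the vector
with components $U[\xi_{e_j}-\xi_0]$.

\begin{thm}\label{thm:cell}
The cell problem has exactly one solution of each slope. If $\chi^j$ is the solution
of slope $e_j$, then the limits
\begin{equation}\label{eq:D}
D_{ij}=\one_{i=j}+2\kappa_i\lim_{k\to\infty}
\chi^j\bigl[\xi_0\xi_{e_i}-\bE\,\xi_0\xi_{Z_k}\bigr]
\end{equation}
exist, and $\langle\partial\chi^i,\partial\chi^j\rangle=(D_{ij}+D_{ji})/2$.
\end{thm}

This is proved in Section 5.

\medskip
\noindent{\bf Proof of Proposition \ref{prop}.}

\emph{Step 1: a priori bounds.} In \eqref{eq:balance}, Lemma \ref{lem:control} bounds
the gradient term by $C(N^dI)^{1/2}\le\frac14N^2I+CN^{d-2}$, and the linear term by
$C(N^{d-2}H)^{1/2}$. For the quadratic term use Lemma \ref{lem:Q} with $k=-1$ and
$\gamma=1/(4d)$, noting that $|2\kappa_i|\le1$. We get
$dH/dt+\frac12N^2I\le C(H+N^{d-2})$. Since $H(0)=O(N^{d-2})$,
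\begin{equation}\label{eq:apriori}
\sup_{t\le T}H(t)\le CN^{d-2},\qquad\int_0^TI\,dt\le CN^{d-4}.
\end{equation}
Fix $t$ and write $\av{X}=N^{2-d}\int_0^tE_s[X_s]\,ds$. Lemma \ref{lem:control} and
\eqref{eq:apriori} give, for $g_\beta$ odd for $\beta$ and for real $r_x$,
\begin{equation}\label{eq:small}
\Bigl|\av{\textstyle\sum_\beta g_\beta}\Bigr|^2
\le CN^{-d}\sup_s\sum_\beta\|g_\beta\|_\infty^2,\qquad
\Bigl|\av{\textstyle\sum_xr_x\zeta_x}\Bigr|^2\le CN^{2-d}\sup_s\sum_xr_x^2 .
\end{equation}
Since $a_x=O(\ve)$, they also give, for local $g$ and bounded $r_x$,
\begin{equation}\label{eq:loceq}
N^{-d}\sum_xr_x\Bigl(E_s[\tau_xg]-\int g\,d\nu\Bigr)=O(\ve).
\end{equation}

\emph{Step 2: the limiting correlations.} Let
$\Lambda'=\{x\in\Lambda_\ve:|x_1|\le N-\sqrt N\}$. The space $\cC$ has countable
dimension. By \eqref{eq:apriori} and \eqref{eq:small}, we may therefore pass to a
subsequence along which $N^{2-d}H(t)\to\bar s(t)$ and the limits
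\[
\bar I=\lim N^{4-d}\int_0^tI\,ds,\qquad
U^i[g]=\lim\av{\textstyle\sum_{x\in\Lambda'}\partial_iv(s,\ve x)\,\tau_xg},
\quad g\in\cC,
\]
exist. By \eqref{eq:small}, $U^i[g]$ is unchanged if the weights are modified by
$O(\ve)$ everywhere and by $O(1)$ at $o(N^d)$ sites. In particular $U^i$ is
translation invariant.

Let $F$ be local with $\int F\,d\nu=0$, and put
$X_s=\sum_{x\in\Lambda'}\partial_iv(s,\ve x)\tau_xF$. By \eqref{eq:loceq},
\[
\av{\cl_\ve X}=N^{-d}\Bigl(E_tX_t-E_0X_0-\int_0^tE_s[\partial_sX_s]\,ds\Bigr)=O(\ve).
\]
Hence $U^i[\cl F]=0$.

Next take finitely supported arrays $w_1,\dots,w_d$. For $x\in\Lambda'$ apply
\eqref{eq:dual} to the bond $\beta=(x,x+e_j)$ and to
\[
g=\ve^2\sum_i\partial_iv(s,\ve x)\sum_Bw_i(j,B)\,
\tau_x\bigl(\xi_B(\xi_{e_j}-\xi_0)\bigr).
\]
The last term of \eqref{eq:dual} is $\frac12E[(2-c_\beta)g^2]+O(\ve^6)$. Sum over $x$
and $j$, integrate in time and multiply by $N^{4-d}$. By \eqref{eq:loceq}, in the limit
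this term may be computed under $\nu$. There $2-c_\beta$ can be replaced by $1$,
because $(1-c_\beta)g^2$ is odd. The $\xi_B$ are orthonormal and
$\int(\xi_{e_j}-\xi_0)^2d\nu=2$, so
\begin{equation}\label{eq:lsc}
2\sum_i\langle\partial U^i,w_i\rangle\le\bar I+\sum_{i,j}P_{ij}\langle w_i,w_j\rangle,
\qquad P_{ij}=\int_0^t\!\!\int_\Lambda\partial_iv\,\partial_jv\,du\,ds .
\end{equation}
It follows that $\|U^i\|<\infty$, and that \eqref{eq:lsc} extends to square summable
arrays. Thus $U^i$ solves the cell problem, and Theorem \ref{thm:cell} gives
\begin{equation}\label{eq:ident}
U^i=\sum_jY_{ij}\chi^j,\qquad Y_{ij}=U^i[\xi_{e_j}-\xi_0].
\end{equation}

\emph{Step 3: the dissipation.} As noted in Step 2, the sum defining $Y_{ij}$ may be
extended to all bonds of direction $j$. Write $\xi=a+\zeta$ in it. The part with $a$
converges to $P_{ij}$. In the part with $\zeta$ we sum by parts. By Lemma
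\ref{lem:balance} and \eqref{eq:apriori}, the boundary terms are at most
\[
CN^{2-d}\int_0^t\sum_{x\in\Gamma_\ve}|E_s\zeta_x|\,ds
\le CN^{2-d}N^{(d-1)/2}N^{(d-4)/2}=CN^{-1/2}.
\]
By \eqref{eq:small} the differences of $\partial_iv$ may be replaced by derivatives.
Hence
\begin{equation}\label{eq:Y}
Y_{ij}-P_{ij}=-\lim\av{\ve\textstyle\sum_x\partial^2_{ij}v(s,\ve x)\,\zeta_x}.
\end{equation}
In particular $Y$ is symmetric. The choice $w_i=\partial\chi^i$ in \eqref{eq:lsc} now
gives, by \eqref{eq:ident} and Theorem \ref{thm:cell},
\begin{equation}\label{eq:lower}
\bar I\ge D:(2Y-P).
\end{equation}

\emph{Step 4: the production.} Integrate \eqref{eq:balance} over $[0,t]$ and multiply
by $N^{2-d}$. The gradient term converges to $\operatorname{tr}Y$. The linear term
converges to $D:(Y-P)$, by \eqref{eq:Y} and \eqref{eq:small}.

For fixed $k$, the difference $Q^i_{-1}-Q^i_k$ is a finite linear combination, over
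steps $(z,z')$ of the path, of the sums
\[
\sum_xG_{x,i}\,\zeta_x(\zeta_{x+z}-\zeta_{x+z'})
=\sum_xG_{x,i}(\xi_x-a_x)(\xi_{x+z}-\xi_{x+z'})+\sum_xO(\ve^2)\,\zeta_x .
\]
The sites $x+z$ and $x+z'$ differ from $x$ even after reflection, because every point
of the path other than $e_1$ has a nonzero transverse coordinate. So the terms of the
first sum on the right are odd. By \eqref{eq:small} we may discard the second sum, the
constants $a_x$ and the sites outside $\Lambda'$, and replace $G_{x,i}$ by
$\partial_iv$. Therefore
\[
\lim\av{Q^i_{-1}-Q^i_k}=U^i\bigl[\xi_0\xi_{e_i}-\bE\,\xi_0\xi_{Z_k}\bigr].
\]
Multiply by $2\kappa_i$ and sum over $i$. As $k\to\infty$, the right side tends to
$D:Y-\operatorname{tr}Y$, by \eqref{eq:ident} and \eqref{eq:D}. On the other hand,
Lemma \ref{lem:Q} with $\gamma=2^{-k/2}$, \eqref{eq:apriori} and Fatou's lemma give
\[
\limsup_N\Bigl|\av{Q^i_k}\Bigr|\le C_0\int_0^t\bar s(r)\,dr+C2^{-k/2}.
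\]
Collecting the terms,
\[
\bar s(t)+\bar I\le\bar s(0)+D:(2Y-P)+dC_0\int_0^t\bar s(r)\,dr .
\]
By \eqref{eq:lower}, $\bar s(t)\le\bar s(0)+dC_0\int_0^t\bar s(r)\,dr$ for every
$t\le T$. Since $\bar s$ is bounded, Gronwall's lemma ends the proof. \qed

\section{Estimates on quadratic terms}

We need the Hanson--Wright inequality in entropic form, and include the decoupling
proof of \cite{RV}. For a matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the
Hilbert--Schmidt norm. Recall that the former is at most the largest absolute row or
column sum.

\begin{lem}\label{lem:HW}
If $M$ has zero diagonal and $\|M\|\le\alpha$, then
$|E[\zeta\cdot M\zeta]|\le8\alpha H+2\|M\|_2^2/\alpha$.
\end{lem}

\begin{proof}
We may assume $\alpha=1$. The form $\frac18\zeta\cdot M\zeta$ is the average, over all
$\Sigma\subset\Lambda_\ve$, of
$X_\Sigma=\frac12\sum_{x\in\Sigma,\,y\notin\Sigma}M_{xy}\zeta_x\zeta_y$. Under $\psi\nu$
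the $\zeta_x$ are independent, and $\int e^{r\zeta_x}\psi\,d\nu\le e^{r^2/2}$ by
Hoeffding's lemma. Since $X_\Sigma$ is affine in each variable, its exponential moment
can only increase when the $\zeta_x$ are replaced, one at a time, by standard Gaussians.
If $s_n\le1$ are the singular values of the block $\Sigma\times\Sigma^c$ of $M$, this
gives
\[
\int e^{X_\Sigma}\psi\,d\nu\le\prod_n(1-s_n^2/4)^{-1/2}\le e^{\|M\|_2^2/4}.
\]
Now use Jensen's inequality and the entropy inequality, for $M$ and for $-M$.
\end{proof}

\noindent{\bf Proof of Lemma \ref{lem:Q}.}
Choose $K$ with $N^{3/4}\le2^K<2N^{3/4}$, and take $N$ so large that $K>k$ and
$2^{K+1}\le N$. As seen in Step 4, the path up to $Z_K$, translated by a site $z$ and
reflected, never visits $z$. The reflection is at most two-to-one on sites and on bonds.

First, $Q^i_K=\zeta\cdot M\zeta$, where $M$ has zero diagonal, absolute row and column
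sums at most $2\|\nabla v\|_\infty+1$, and entries $O(2^{-Kd})$. Thus
$\|M\|_2^2\le CN^{d/4}=o(N^{d-2})$, and Lemma \ref{lem:HW} gives, for large $N$,
\[
|EQ^i_K|\le(C_0-1)H+\gamma N^{d-2}.
\]

Second, telescoping along the path from $Z_k$ to $Z_K$,
\[
Q^i_K-Q^i_k=\sum_\beta(S\zeta)_\beta\,(\zeta_y-\zeta_x).
\]
Here $S_{\beta z}$ is $G_{z,i}$ times the expected signed number of crossings of $\beta$
by this piece of path, translated by $z$ and reflected. We have $S_{\beta z}=0$ for
$z\in\beta$. The absolute row and column sums of $S$ are $O(2^K)$, and
$\|S\|_2^2\le C2^{-k}N^d$ by \eqref{eq:path}. In particular the functions
$\pm\ve^2\gamma^{-1}(S\zeta)_\beta(\xi_y-\xi_x)$ are odd for $\beta$, and bounded by $1$
for large $N$. Lemma \ref{lem:control} gives
\[
\bigl|E[(S\zeta)_\beta(\xi_y-\xi_x)]\bigr|
\le\gamma N^2I_\beta+4\ve^2\gamma^{-1}E(S\zeta)_\beta^2 .
\]
Also $|(S\zeta)_\beta(a_y-a_x)|\le C\ve^2(\gamma+\gamma^{-1}(S\zeta)_\beta^2)$. Hence
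\[
|E[Q^i_K-Q^i_k]|\le\gamma N^2I+C\gamma N^{d-2}+C\ve^2\gamma^{-1}E|S\zeta|^2 .
\]
The diagonal of $S^{\mathsf T}S$ contributes at most $4\|S\|_2^2$ to $|S\zeta|^2$. The
off-diagonal part has operator norm at most $2\|S\|^2$ and Hilbert--Schmidt norm at most
$\|S\|\,\|S\|_2$. By Lemma \ref{lem:HW},
\[
E|S\zeta|^2\le C4^KH+C2^{-k}N^d .
\]
Since $\ve^24^K\to0$, the lemma follows. \qed

\section{The cell problem}

A function $U$ on the finite subsets of $\Z^d$ acts on local functions by
$U[\xi_A]=U(A)$. Every linear functional on $\cC$ arises in this way, from a $U$
determined up to a function of $|A|$, and
$\partial U(j,B)=U(B\cup\{e_j\})-U(B\cup\{0\})$. If $U_n$ is the restriction of $U$ to
sets of size $n$, then $\|U\|^2=\sum_n\|U_n\|^2$. For $n\ge2$, let $\cF_n$ be the space
of translation invariant functions on sets of size $n$ that vanish on sets of large
diameter.

\begin{lem}\label{lem:hardy}
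There is $C=C(d)$ such that, for $W\in\cF_n$,
\[
\sum_{A\supset\{0,e_i\}}W(A)^2\le Cn\|W\|^2,
\qquad\text{and, if }n=2,\qquad
|\bE W(\{0,Z_k\})|\le C2^{-k/2}\|W\| .
\]
\end{lem}

\begin{proof}
Let $A^\beta$ be the image of $A$ under the transposition of the ends of $\beta$, and put
$q_\beta=\bigl(\sum_{A\ni0}(W(A^\beta)-W(A))^2\bigr)^{1/2}$. Translating each bond to the
origin shows that $\sum_\beta q_\beta^2=2n\|W\|^2$.

For large $l$, the transposition of $e_i$ and $Z_l$ sends every $A\supset\{0,e_i\}$ to a
set on which $W$ vanishes. It is a product of transpositions across the bonds of the path,
each used at most twice. Each of these permutes the sets containing $0$, because the path
avoids $0$. Use the triangle inequality and average over the path:
\[
\Bigl(\sum_{A\supset\{0,e_i\}}W(A)^2\Bigr)^{1/2}
\le2\sum_\beta\theta_{-1}(\beta)\,q_\beta .
\]
For $n=2$, telescoping gives likewise
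$|\bE W(\{0,Z_k\})|\le\sum_\beta\theta_k(\beta)q_\beta$. Both claims follow from the
Schwarz inequality and \eqref{eq:path}.
\end{proof}

Every set of size $n$ is linked by exchanges to one containing $\{0,e_1\}$. So
$W\mapsto W(A)$ is continuous for $\|\cdot\|$. The completion $\cH_n$ of $\cF_n$ is
therefore a Hilbert space of translation invariant functions, on which Lemma
\ref{lem:hardy} still holds.

\begin{lem}\label{lem:closed}
The translation invariant functionals on $\cC$ of finite norm and slope $p$ are exactly
those given by functions $U$ with
\begin{equation}\label{eq:form}
U(\emptyset)=0,\qquad U(\{x\})=p\cdot x,\qquad U_n\in\cH_n\quad(n\ge2),\qquad
\sum_n\|U_n\|^2<\infty .
\end{equation}
\end{lem}

\begin{proof}
Functions of the form \eqref{eq:form} clearly give such functionals. Conversely, let $U$
represent one. Its increments $U(A)-U(A')$, $|A|=|A'|$, are translation invariant, which
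settles the sizes $0$ and $1$. Fix $n\ge2$. It suffices to find $W_l\in\cF_n$ with
$\|W_l-U_n\|\to0$, for then $U_n$ differs by a constant from the limit of $W_l$ in
$\cH_n$.

We first remove the exclusion rule. For $\mathbf x\in(\Z^d)^n$ let
$A(\mathbf x)=\{y_1,\dots,y_n\}$, where $y_r$ is the first of $x_r,x_r+e_1,\dots$ that
differs from $y_1,\dots,y_{r-1}$. For each of the $nd$ basis vectors $e$ of $(\Z^d)^n$,
put
\[
\alpha_e(\mathbf x)=U(A(\mathbf x+e))-U(A(\mathbf x)).
\]
This is a function on the infinite group $\mathbb G=(\Z^d)^n/\{(z,\dots,z)\}$. The sets
$A(\mathbf x)$ and $A(\mathbf x+e)$ lie in the union of the cubes of radius $n$ around the
$x_r$, and have equally many points in each component of this union. They are thus linked
by at most $C_n$ exchanges. Up to translations, a given pair $(A,A^\beta)$ occurs in these
chains for at most $C_n'$ elements of $\mathbb G$, since all the $x_r$ must be close to
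$A$. Hence $\alpha_e\in\ell^2(\mathbb G)$.

Write $\nabla_e\varphi=\varphi(\cdot+e)-\varphi$. Let $\omega$ be the component of $\alpha$
orthogonal to all gradients of finitely supported functions on $\mathbb G$. Then
$\sum_e\nabla_e^*\omega_e=0$. Also $\nabla_e\omega_{e'}=\nabla_{e'}\omega_e$, as this holds
for $\alpha$ and for gradients. Therefore
\[
\sum_e\nabla_e^*\nabla_e\omega_{e'}=\nabla_{e'}\sum_e\nabla_e^*\omega_e=0 .
\]
Taking the scalar product with $\omega_{e'}$ shows that $\omega_{e'}$ is constant, hence
zero. So $\nabla\varphi_l\to\alpha$ in $\ell^2$ for some finitely supported $\varphi_l$. Let
$W_l(A)$ be the average of $\varphi_l$ over the orderings of $A$. Then $W_l\in\cF_n$. Since
$A(\mathbf x)=\{x_1,\dots,x_n\}$ when the $x_r$ are distinct, Jensen's inequality gives
$\|W_l-U_n\|\le\|\nabla\varphi_l-\alpha\|_{\ell^2}\to0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:cell}.}
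The bond $\beta$ contributes
$(\one_{x\in A}-\one_{y\in A})\,\xi_{A\setminus\beta}\,
\bigl(\xi_y-\xi_x+2\kappa_i(\xi_x\xi_y-1)\bigr)$ to $\cl\xi_A$. The terms of degree
$|A|-1$ come from the two ends of each maximal segment of $A$ in direction $i$. Writing
their difference as a telescoping sum along the segment, we get
\begin{equation}\label{eq:L}
\cl\xi_A=\sum_\beta(\one_{x\in A}-\one_{y\in A})\,\xi_{A\setminus\beta}\,
(\xi_y-\xi_x+2\kappa_i\xi_x\xi_y)
+\sum_{\beta\subset A}2\kappa_i\,\xi_{A\setminus\beta}\,(\xi_y-\xi_x).
\end{equation}
The coefficients in each degree sum to zero, so $\cl\xi_A\in\cC$.

Let $U$ be as in \eqref{eq:form}. Then $U[\cl\xi_A]$ depends only on the translation class
of $A$, and vanishes if $|A|\le1$. Define
\[
\cA(V,W)=\sum_{j,B}2\kappa_j\,V(B\cup\{0,e_j\})\,\partial W(j,B).
\]
By Lemma \ref{lem:hardy},
\begin{equation}\label{eq:sector}
|\cA(V,W)|\le C\sqrt n\,\|V\|\,\|W\|\qquad\text{for }V\in\cH_n .
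\end{equation}
For $W\in\cF_n$, sum over one set $A$ in each translation class and move $\beta$ to the
origin in \eqref{eq:L}. This gives
\begin{equation}\label{eq:weak}
-\sum_{A\bmod\Z^d}W(A)\,U[\cl\xi_A]
=\langle\partial U_n,\partial W\rangle+\cA(U_{n+1},W)-\cA(W,U_{n-1}).
\end{equation}
So $U$ solves the cell problem if and only if
\begin{equation}\label{eq:system}
\langle\partial U_n,\partial W\rangle+\cA(U_{n+1},W)-\cA(W,U_{n-1})=0
\qquad\text{for all }n\ge2,\ W\in\cH_n .
\end{equation}

For existence, keep the equations with $n\le l$, set $U_{l+1}=0$, and move the given term
$\cA(W,U_1)$ to the right. The remaining bilinear form on
$\cH_2\oplus\dots\oplus\cH_l$ is the scalar product plus a bounded antisymmetric form. The
Lax--Milgram lemma yields a solution of norm at most $C|p|$, with $C$ independent of $l$.
Any weak limit point as $l\to\infty$ satisfies \eqref{eq:system}.

Now let $U$ be any solution of slope $p$. Take $W=U_n$ in \eqref{eq:system} and sum over
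$n$:
\[
\sum_{n=2}^l\|U_n\|^2+\cA(U_{l+1},U_l)=\cA(U_2,U_1)=\sum_i2\kappa_i\,p_i\,U(\{0,e_i\}).
\]
By \eqref{eq:sector}, $\sum_ll^{-1/2}|\cA(U_{l+1},U_l)|<\infty$. Hence
$\cA(U_{l+1},U_l)\to0$ along a subsequence, and
\begin{equation}\label{eq:energy}
\|U\|^2=|p|^2+\sum_i2\kappa_i\,p_i\,U(\{0,e_i\}).
\end{equation}
The case $p=0$ proves uniqueness. By the second bound of Lemma \ref{lem:hardy}, the limit
in \eqref{eq:D} exists, and with $\chi^j$ written in the form \eqref{eq:form},
\begin{equation}\label{eq:D2}
D_{ij}=\one_{i=j}+2\kappa_i\,\chi^j(\{0,e_i\}).
\end{equation}
Thus \eqref{eq:energy} reads $p\cdot Dp=\|\sum_jp_j\chi^j\|^2\ge|p|^2$. Polarization ends
the proof. \qed

\medskip
\noindent{\bf Identification of $D$.}
We recall how the diffusion matrix is defined in \cite{EMY,LY}; see
\cite[Section 2]{Lo} for a summary. Let $\mathcal G$ be the space of local functions
orthogonal under $\nu$ to $1$ and to $\sum_x\xi_x$. It carries the seminorm
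\[
\|g\|_*^2=\Bigl|\sum_xx\int g\,\xi_x\,d\nu\Bigr|^2
+\sup_{F\in\mathcal G}\sum_x\int(2g+\cl F)\,\tau_xF\,d\nu .
\]
The centered current is $J_i=\frac12(\xi_0-\xi_{e_i})-\kappa_i\xi_0\xi_{e_i}$. The
Green--Kubo matrix is the matrix $D'$ for which
$J_i-\frac12\sum_jD'_{ij}(\xi_0-\xi_{e_j})$ lies in the closure of $\cl\mathcal G$. The
version with the adjoint generator, used in \cite{BEMM}, gives the same matrix by the
symmetry $\xi\mapsto-\xi$.

Put $W(A)=\sum_x\int\xi_A\,\tau_xF\,d\nu$. By \eqref{eq:weak}, the expression under the
supremum is $2W[g]-\|W\|^2$, and $W$ ranges over the algebraic sum of the $\cF_n$. Hence
$|U[g]|\le\|U\|\,\|g\|_*$ for every $U$ as in \eqref{eq:form}. So $\chi^j$ vanishes on the
closure of $\cl\mathcal G$, and $D'_{ij}=-2\chi^j[J_i]=D_{ij}$ by \eqref{eq:D2}.

\section{Comments}

\noindent 1) The dimension.

\noindent The path estimate \eqref{eq:path}, which fails for $d\le2$, does two jobs. In
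Lemma \ref{lem:Q} it takes the place of the replacement lemma, and in Lemma
\ref{lem:hardy} it gives the sector bound that makes $D$ finite.

\medskip
\noindent 2) The reservoirs.

\noindent Their rates enter only through Lemma \ref{lem:balance}. There they cancel the
entropy flux, and they provide the bound on $E\zeta_x$ needed for the summation by parts in
Step 3. On a torus the same proof applies, without these terms and without reflection.

\medskip
\noindent 3) Rate of convergence.

\noindent Like the proof in \cite{BEMM}, the argument gives no rate in Theorem
\ref{thm:main}.

\end{document}
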